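\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amsfonts}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{proposition}[thm]{PROPOSITION}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\WR}{W_{\rm R}}
\newcommand{\WL}{W_{\rm L}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Geometric Modular Action, Wedge Duality\\
and Lorentz Covariance for Generalized\\ Free Fields: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaier and Yngvason showed that four properties of a translationally covariant
generalized free field are equivalent in space-time dimension $d\geq4$, and in
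$d=3$ with a mass gap: geometric modular action, wedge duality, local action of
the modular groups, and Lorentz covariance. A short proof of this theorem is
given. It needs no factorization of the two point function, no formulas for the
modular objects of non-covariant fields, and no perturbation theory for roots of
polynomials. These are replaced by Cauchy's formula, a logarithmic derivative
and the fundamental theorem of algebra.
\end{abstract}

\section{Introduction}

For a Poincar\'e covariant Wightman field, the modular group and conjugation of
a wedge algebra in the vacuum state act as boosts and as a reflection \cite{BW}.
Borchers \cite{B} proved that their commutation relations with the translations
survive when Lorentz covariance is dropped (see \cite{F} for a short proof).
Wedge duality and the local action of the modular group may nevertheless be
lost, as Yngvason's examples show \cite{Y}. In the opposite direction, Buchholz,
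Dreyer, Florig and Summers \cite{BDFS} derived Poincar\'e covariance of a net of
wedge algebras from their condition of geometric modular action (CGMA).

For generalized free fields, Gaier and Yngvason \cite{GY} proved that CGMA, wedge
duality and local modular action are each equivalent to Lorentz covariance of
the field itself, provided $d\geq 4$, or $d=3$ and there is a mass gap. Theirs is
the only proof we know of. On each mass shell the field is described by a
polynomial $M$. They factorize $M$ in a light cone variable, write down the
modular objects in terms of the factors, verify the KMS condition, and find that
duality for one wedge means that $M$ has only real zeros in that variable. To
pass to all wedges they obtain analytic curves of real zeros from a theorem of
Rellich, and follow curved and straight ones separately under rotations and
boosts. Local modular action is treated by way of the characters of the Lorentz
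group, and CGMA is reduced to duality by \cite[Prop.\ 4.3.1]{BDFS}.

In this note we keep the real zeros of \cite{GY} as the intermediate step, and
shorten both the way to them and the way from them. Three observations suffice.
\begin{enumerate}
\item Limits of wave functions localized in a wedge cannot acquire poles in the
upper half plane (Section 3). This one estimate serves for all three hypotheses.
\item Since $M\geq0$, multiplication of a test function by the logarithmic
derivative of $M$ gives a normalizable vector. Duality would force this vector to
be localized in a wedge, although it has a pole at every non-real zero of $M$
(Section 4).
\item If $M$ is not constant, a suitable complex zero is found by taking the
light cone variable imaginary and solving for a \emph{transversal} variable
(Section 5).
\end{enumerate}
Apart from basic facts about Fock space and modular theory, we quote only
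Borchers' commutation relations, which hold in all the models, covariant or not.
Their use to restrict a geometric modular action is familiar from Kuckert's work
\cite{K}, and the inequality behind the second observation is Glaeser's
\cite{G}. The explicit modular objects of \cite{GY} are of independent interest
and are not recovered here.

\section{The models and the four conditions}

Let $d\geq3$. We consider a nonzero Hermitian generalized free field $\Phi$ whose
two point function is given in momentum space by the tempered measure
\begin{equation}\label{two}
\int M(p,m^2)\,\dd\mu_m(p)\,\dd\rho(m^2),\qquad
\dd\mu_m(p)=\Theta(p_0)\,\delta(p\cdot p-m^2)\,\dd^dp .
\end{equation}
Here $\rho$ is a positive tempered measure on $[0,\infty)$, and $M(\cdot,m^2)$ is
an even polynomial that is nonnegative on the positive mass shell $H_m^+$. We may
take its coefficients real and discard the masses for which it vanishes
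identically on $H_m^+$. The argument $m^2$ will be omitted.

The field acts on the Fock space over $\HH^{(1)}$, the $L^2$ space of
(\ref{two}), with vacuum $\Omega$. On $\HH^{(1)}$ the translation $U(x)$ is
multiplication by $e^{\ii p\cdot x}$. Since no hyperplane contains a mass shell,
$U(x)=1$ only for $x=0$.

For open $\OO\subset\RR^d$ let $\DD(\OO)$ be the space of \emph{real} smooth
functions with compact support in $\OO$, and put
$\tilde f(p)=\int e^{\ii p\cdot x}f(x)\,\dd^dx$. Define the closed real subspaces
\begin{align*}
K_m(\OO)&=\text{closure of }\{\tilde f: f\in\DD(\OO)\}\text{ in }L^2(M\mu_m),\\
K(\OO)&=\{\psi\in\HH^{(1)}:\ \psi|_{H_m^+}\in K_m(\OO)
\text{ for $\rho$-almost all }m^2\}.
\end{align*}
As in \cite{GY}, the von Neumann algebra $\MM(\OO)$ is generated by the Weyl
operators $V(\psi)$ with $\psi\in K(\OO)$, where $V(\tilde f)=e^{\ii\Phi(f)}$.
Let $K'$ denote the complement of a real subspace $K$ with respect to
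$\im\langle\cdot,\cdot\rangle$. The Weyl relations and $K(\OO)''=K(\OO)$ give
\begin{equation}\label{weyl}
V(\psi)\in\MM(\OO)'\iff\psi\in K(\OO)',\qquad
V(\psi)\in\MM(\OO)\iff\psi\in K(\OO).
\end{equation}
A real even polynomial $P$ acts on test functions as a real differential
operator. By locality of the free field, therefore,
\begin{equation}\label{loc}
\im\int \tilde g^{\,*}P\tilde f\,\dd\mu_m=0
\end{equation}
if $f,g\in\DD(\RR^d)$ have space-like separated supports. In particular the net
$\MM$ is local.

We write $x_\pm=x_0\pm x_1$ and $\hat x=(x_2,\dots,x_{d-1})$. The wedges are the
Poincar\'e transforms of $\WR=\{x: x_-<0<x_+\}$. The wedge opposite to $W$ is
denoted by $W'$, and $\WL=\WR'=-\WR$. By the Reeh--Schlieder theorem and
locality, $\Omega$ is cyclic and separating for $\MM(W)$. The modular objects
$\Delta_W^{\ii t}$, $J_W$ are the second quantizations of those of $K(W)$
\cite{EO}. Thus $\Delta_W^{\ii t}V(\psi)\Delta_W^{-\ii t}=V(\delta_W^{\ii t}\psi)$
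and $J_WV(\psi)J_W=V(-j_W\psi)$, where $j_W\delta_W^{1/2}$ is the polar
decomposition of the map $\psi+\ii\varphi\mapsto\psi-\ii\varphi$,
$\psi,\varphi\in K(W)$. Borchers' theorem \cite{B,F} states that
\begin{equation}\label{bor}
\Delta_W^{\ii t}\,U(x)\,\Delta_W^{-\ii t}=U(\Lambda_W(t)x)
\qquad(t\in\RR,\ x\in\RR^d).
\end{equation}
Here $\Lambda_W(t)$ is the linear boost $x_\pm\mapsto e^{\mp2\pi t}x_\pm$, written
in a Lorentz frame in which $W$ is a translate of $\WR$. One has
$\Lambda_{W'}(t)=\Lambda_W(-t)$, and $\Lambda_W(\cdot)$ determines $W$ up to
translation.

The conditions to be compared are the following.
\begin{itemize}
\item[(i)] \emph{CGMA} \cite[Eq.\ (1.1)]{BDFS}: the adjoint action of every $J_W$
maps the set of wedge algebras into itself.
\item[(ii)] \emph{Wedge duality}: $\MM(W)'=\MM(W')$ for every wedge $W$.
\item[(iii)] \emph{Local action of the modular groups}: for all $W$ and $t$, if
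$A$ belongs to the algebra of some bounded region, so does
$\Delta_W^{\ii t}A\Delta_W^{-\ii t}$.
\item[(iv)] \emph{Lorentz covariance of the field}: the measure (\ref{two}) is
Lorentz invariant, i.e., $M$ is constant on $H_m^+$ for $\rho$-almost all $m^2$.
\end{itemize}

\section{Limits of wave functions localized in a wedge}

We fix $m$ and use the coordinates $p=p(u,q)$ on the mass shell given by
\begin{equation}\label{par}
p_-=u,\qquad p_+=\frac{m^2+q^2}{u},\qquad \hat p=q,
\end{equation}
where $q^2=\sum q_j^2$. Up to a null set, $H_m^+$ corresponds to $u>0$,
$q\in\RR^{d-2}$, and $\dd\mu_m=\dd u\,\dd q/2u$. We also use (\ref{par}) for
complex arguments, and write $F(u,q)$ for $F(p(u,q))$. Note that
$p(-u,-q)=-p(u,q)$. For almost all real $q$, the function $M(\cdot,q)$ is a
nonzero Laurent polynomial with real coefficients.

If $q$ is real, $\im u\geq0$ and $x\in\WR$, then
$\im(p\cdot x)=\frac12(x_+\im p_-+x_-\im p_+)\geq0$. Hence
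$|\tilde h(u,q)|\leq\|h\|_1$ for $h\in\DD(\WR)$. The same applies to the
derivatives of $h$, so for every polynomial $P$ in $p$
\begin{equation}\label{bound}
|(P\tilde h)(u,q)|\leq C_{P,h}\qquad(\im u\geq0,\ u\neq0,\ q\in\RR^{d-2}),
\end{equation}
with a constant independent of $m$.

\begin{lm}\label{limit}
Let $g,g_1,g_2,\ldots\in\DD(\RR^d)$, with all $g_n$ supported in one translate of
$\WR$, and suppose that $M\tilde g_n\to\tilde g$ in $L^1(\mu_m)$. Then, for almost
all $q\in\RR^{d-2}$, the quotient $\tilde g(\cdot,q)/M(\cdot,q)$ has no pole in
the open upper half plane.
\end{lm}

\begin{proof}
A translation multiplies all Fourier transforms by $e^{\ii p\cdot a}$, so we may
assume that all supports, including that of $g$, lie in $\WR$. Then
$M\tilde g_n-\tilde g=\tilde h_n$ with $h_n\in\DD(\WR)$. Since
$\tilde h_n(-u,-q)=\tilde h_n(u,q)^*$ for real arguments, the functions
\[
\varepsilon_n(q)=\int_{-\infty}^{\infty}|\tilde h_n(u,q)|\,\frac{\dd u}{|u|}
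\]
tend to zero in $L^1(\dd q)$. Passing to a subsequence, we have
$\varepsilon_n(q)\to0$ for almost all $q$. Fix such a $q\neq0$. By (\ref{bound})
and $1/u=p_+/(m^2+q^2)$, the function $\tilde h_n(u,q)/u$ is bounded for
$\im u\geq0$ and is $O(1/|u|)$ at infinity there. Cauchy's formula gives
\[
|\tilde h_n(z,q)|
=\left|\frac{z}{2\pi\ii}\int_{-\infty}^{\infty}
\frac{\tilde h_n(u,q)}{u-z}\,\frac{\dd u}{u}\right|
\leq\frac{|z|}{2\pi\im z}\,\varepsilon_n(q)\qquad(\im z>0).
\]
So $(M\tilde g_n)(\cdot,q)\to\tilde g(\cdot,q)$ locally uniformly in the upper
half plane, together with all derivatives. At a zero of $M(\cdot,q)$ the limit
therefore vanishes to at least the same order.
\end{proof}

One test function will be enough for the applications. Let $\chi$ be the infinite
convolution of the normalized indicator functions of $[-2^{-n},2^{-n}]$,
$n\geq1$. It is smooth and supported in $[-1,1]$ (cf.\ \cite[Thm.\ 1.3.5]{H}),
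and its Fourier transform $\prod_n\sin(2^{-n}s)/(2^{-n}s)$ has only real zeros.
From now on
\begin{equation}\label{f}
f(x)=\chi(x_+-2)\,\chi(x_-+2)\,\chi(x_2)\cdots\chi(x_{d-1}).
\end{equation}
Then $f\in\DD(\WR)$, and for almost all $q$ the function $\tilde f(\cdot,q)$ has
no zeros off the real axis.

\section{Consequences of duality and modular action for one wedge}

We show that each of (i), (ii) and (iii) implies the condition found in
\cite{GY}:
\begin{itemize}
\item[(Z)] For $\rho$-almost all $m^2$, the function $M(\cdot,q)$ has only real
zeros for almost all $q\in\RR^{d-2}$.
\end{itemize}
Non-real zeros come in conjugate pairs, so it is enough to exclude them from the
upper half plane. Since $J_W\MM(W)J_W=\MM(W)'$, the first proposition covers both
(i) and (ii).

\begin{proposition}\label{dual}
If $\MM(\WL)'=\MM(W)$ for some wedge $W$, then {\rm (Z)} holds.
\end{proposition}

\begin{proof}
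The hypothesis gives $\Delta_W=\Delta_{\WL}^{-1}$. By (\ref{bor}),
$\Lambda_W(t)=\Lambda_{\WL}(-t)=\Lambda_{\WR}(t)$, so $W$ is a translate of $\WR$.

For fixed $m$ let $N=p_-\,\partial M/\partial p_--p_+\,\partial M/\partial p_+$.
This is a real even polynomial, and $N(u,q)=u\,\partial_uM(u,q)$. By Taylor's
formula there is a polynomially bounded function $C(p)>|N(p)|$ such that
\[
0\leq M(e^\theta u,q)\leq M(p)+N(p)\,\theta+C(p)\,\theta^2
\]
for $p=p(u,q)\in H_m^+$ and $|\theta|\leq1$. The choice $\theta=-N/(2C)$ yields
$N^2\leq4CM$. Consequently
\begin{equation}\label{psi}
\psi_m=\frac NM\,\tilde f
\end{equation}
belongs to $L^2(M\mu_m)$. For $g\in\DD(\WL)$ we have, by (\ref{loc}),
\[
\im\langle\tilde g,\psi_m\rangle=\im\int\tilde g^{\,*}N\tilde f\,\dd\mu_m=0 .
\]
Choose a measurable $c(m)>0$ so small that the functions $c(m)\psi_m$ form a
vector $\psi\in\HH^{(1)}$. Then $\psi\in K(\WL)'$, and hence $\psi\in K(W)$ by
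(\ref{weyl}) and the hypothesis.

For almost every $m$ there are thus $f_n\in\DD(W)$ with $\tilde f_n\to\psi_m$ in
$L^2(M\mu_m)$. By the Cauchy--Schwarz inequality,
$M\tilde f_n\tilde f\to N\tilde f^2$ in $L^1(\mu_m)$. Lemma \ref{limit}, with
$g_n=f_n*f\in\DD(W)$, shows that for almost all $q$
\[
u\,\tilde f(u,q)^2\,\frac{\partial_uM(u,q)}{M(u,q)}
\]
has no pole in the upper half plane. The factor $u\tilde f^2$ does not vanish
there, while $\partial_uM/M$ has a pole at every zero of $M$. This proves (Z).
\end{proof}

For the modular group, a finite boost takes the place of the infinitesimal one.

\begin{proposition}\label{local}
If $\Delta_{\WR}^{\ii t}V(\tilde f)\Delta_{\WR}^{-\ii t}\in\MM(\OO)$ for some
$t\neq0$ and some bounded $\OO$, then {\rm (Z)} holds.
\end{proposition}

\begin{proof}
By (\ref{weyl}), the vector $\psi=\delta_{\WR}^{\ii t}\tilde f$ lies in $K(\OO)$.
By (\ref{bor}),
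\[
\langle\psi,U(x)\psi\rangle=\langle\tilde f,U(\Lambda^{-1}x)\tilde f\rangle,
\qquad\Lambda=\Lambda_{\WR}(t).
\]
Both sides are Fourier transforms of finite measures, which must agree. As
$\mu_m$ is Lorentz invariant, we obtain for almost every $m$
\[
M(p)\,|\psi(p)|^2
=M(\Lambda^{-1}p)\,\tilde f(\Lambda^{-1}p)\,\tilde f(-\Lambda^{-1}p)
\qquad\mu_m\text{-almost everywhere}.
\]
The right side is $\tilde g(p)$ for some $g\in\DD(\RR^d)$. Take $f_n\in\DD(\OO)$
with $\tilde f_n\to\psi$ in $L^2(M\mu_m)$, and define $g_n$ by
$\tilde g_n(p)=\tilde f_n(p)\tilde f_n(-p)$. Then $M\tilde g_n\to\tilde g$ in
$L^1(\mu_m)$. The $g_n$ are supported in the bounded set $\OO-\OO$, which lies in
a translate of $\WR$.

By Lemma \ref{limit} and the choice of $f$, the quotient
$M(e^{-2\pi t}u,q)/M(u,q)$ has no pole in the upper half plane, for almost all
$q$. The zeros of $M(\cdot,q)$ in that half plane therefore form a finite set
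that is mapped into itself by $u\mapsto e^{-2\pi t}u$. Such a set is empty.
\end{proof}

\section{From one wedge to all wedges}

It remains to see that (Z) cannot hold in all Lorentz frames unless $M$ is
constant. The next lemma is the counterpart of the lemma on real zeros in
\cite{GY}. Its conclusion is stated for an open set, so that the null sets in
(Z) do no harm. Let $\mathcal L$ be the proper orthochronous Lorentz group.

\begin{lm}\label{zeros}
Let $d\geq4$, or $d=3$ and $m>0$. If the polynomial $M$ is not constant on
$H_m^+$, then $u\mapsto M(\Lambda p(u,q))$ has a non-real zero for all
$(\Lambda,q)$ in a nonempty open subset of $\mathcal L\times\RR^{d-2}$.
\end{lm}

\begin{proof}
We first find a zero of $M$ on the complex mass shell with space-like imaginary
part. On $H_m^+$ the pair $(p_+,p_-)$ takes all positive values with
$p_+p_-\geq m^2$. Hence $M$ cannot be both a function of $p_-$ alone and a
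function of $p_+$ alone there. After a rotation exchanging $p_+$ and $p_-$, if
necessary, $M(u,q)$ thus depends on some component $q_j$. Fix $u=\ii s$ with
$s>0$, and nonzero real values of the other components of $q$, in such a way that
$M(u,q)$ is a nonconstant polynomial in $q_j$. Let $q_j\in\CC$ be a root, and
write $k=p(\ii s,q)=a+\ii b$ with $a,b\in\RR^d$. Then $M(k)=0$ and
$k\cdot k=m^2$. Since $b_-=s$ and $b_+=-\re(m^2+q^2)/s$,
\begin{equation}\label{space}
b\cdot b=-\re(m^2+q^2)-|\im q|^2=-m^2-|\re q|^2<0 .
\end{equation}
The last inequality holds because either $m>0$, or $d\geq4$ and $q$ has a nonzero
real component.

Next we choose the frame. From $a\cdot a=m^2+b\cdot b<m^2$ we see that a point
$p\in H_m^+$ is reached from $a$ by increasing the time component. The set where
$M\neq0$ is dense in $H_m^+$. Moving $p$ slightly, we may therefore assume that
$M(p)\neq0$, with $p-a$ still time-like and future directed. Now replace $M$ by
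$M\circ\Lambda$, and $k,p$ by $\Lambda^{-1}k,\Lambda^{-1}p$, with
$\Lambda\in\mathcal L$ chosen so that $p-a$ lies on the time axis and $b$ in the
$01$-plane. Then $\hat k=\hat p$ is real, and $k_+$, $k_-$ are non-real because
$b_+b_-=b\cdot b<0$. In particular $p_+p_-=m^2+\hat p^2=k_+k_-\neq0$, so $k$ and
$p$ have the coordinates $(k_-,\hat p)$ and $(p_-,\hat p)$ in (\ref{par}).

The Laurent polynomial $M(\cdot,\hat p)$ thus vanishes at $k_-$ but not at $p_-$.
Its non-real zero $k_-$ is isolated, and by Hurwitz's theorem a non-real zero
persists under small changes of $\Lambda$ and $\hat p$.
\end{proof}

\noindent{\bf Example.}
The hypothesis on $d$ and $m$ is used only in (\ref{space}). For $d=3$, $m=0$ and
$M=p_2^2$, the only root is $q=0$, and $b$ is light-like. This is one of the
fields shown in \cite{GY} to satisfy wedge duality without being Lorentz
covariant.
\medskip

We can now prove the theorem of Gaier and Yngvason.

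\begin{thm}
Let $d\geq4$, or let $d=3$ and $\rho(\{0\})=0$, as is the case if there is a mass
gap. Then the following properties of the field are equivalent:
\begin{itemize}
\item[(i)] CGMA;
\item[(ii)] duality for every wedge;
\item[(iii)] local action of the modular group of every wedge;
\item[(iv)] Lorentz covariance.
\end{itemize}
\end{thm}

\begin{proof}
Assume one of (i), (ii), (iii). For every $\Lambda\in\mathcal L$ the same
condition holds for the field $\Phi(\Lambda x)$, whose polynomial is
$M\circ\Lambda$. By Proposition \ref{dual} or \ref{local}, $M\circ\Lambda$
satisfies (Z). Let $\Lambda$ run through a countable dense subset of
$\mathcal L$. Outside a single $\rho$-null set of masses,
$u\mapsto M(\Lambda p(u,q))$ then has only real zeros for all these $\Lambda$ and
almost all $q$. Such pairs $(\Lambda,q)$ are dense, so $M$ is constant on $H_m^+$
by Lemma \ref{zeros}. This is (iv).

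The converse is the Bisognano--Wichmann theorem \cite{BW}. We recall the usual
argument for free fields, which applies in every dimension and to the algebras
defined here. If (iv) holds, the formulas
\[
(\delta^{\ii t}\psi)(u,q)=\psi(e^{-2\pi t}u,q),\qquad
(j\psi)(u,q)=\psi(u,-q)^*,
\]
read on each mass shell, define a unitary group on $\HH^{(1)}$ and a conjugation
commuting with it. They map $K(\OO)$ onto $K(\Lambda_{\WR}(t)\OO)$ and $K(r\OO)$
respectively, where $r$ reverses the signs of $x_0$ and $x_1$. They are also the
modular objects of the real subspace $L=\ker(1-j\delta^{1/2})$, and so $L'=jL$.

For $h\in\DD(\WR)$, the bound (\ref{bound}) allows us to continue
$\delta^{\ii t}\tilde h$ analytically to $t=-\ii/2$. This gives
\[
(j\delta^{1/2}\tilde h)(u,q)=\tilde h(-u,-q)^*=\tilde h(u,q),
\]
that is, $\tilde h\in L$. The complex span of these vectors is dense by the
Reeh--Schlieder theorem and invariant under $\delta^{\ii t}$. It is therefore a
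core for $\delta^{1/2}$, and the vectors $\tilde h$ are dense in $L$. Hence
$L\subset K(\WR)$ and $L'=jL\subset K(\WL)$. By locality,
\[
L\subset K(\WR)\subset K(\WL)'\subset L''=L .
\]
Thus $\delta_{\WR}=\delta$ and $j_{\WR}=j$, and consequently
\[
\Delta_{\WR}^{\ii t}\MM(\OO)\Delta_{\WR}^{-\ii t}=\MM(\Lambda_{\WR}(t)\OO),
\qquad J_{\WR}\MM(\OO)J_{\WR}=\MM(r\OO).
\]
By Poincar\'e covariance the corresponding relations hold for every wedge. They
contain (i), (ii) and (iii).
\end{proof}

\noindent{\it Remark.}
For the reconstruction of the Poincar\'e group in four dimensions, (i) is
supplemented in \cite{BDFS,BFS} by assumptions on inclusions and intersections of
wedge algebras and on transitivity. We have not needed these to obtain (iv). For
Lorentz covariant fields they are known to hold by work of Bisognano, Thomas and
Wichmann, see \cite[Sect.\ 4]{BFS}, so including them in (i) does not change the
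result.

\begin{thebibliography}{99}

\bibitem{BW} J.J.\ Bisognano and E.H.\ Wichmann, On the duality condition for a
Hermitian scalar field, {\it J.\ Math.\ Phys.} {\bf 16} (1975), 985--1007.

\bibitem{B} H.-J.\ Borchers, The CPT-theorem in two-dimensional theories of local
observables, {\it Commun.\ Math.\ Phys.} {\bf 143} (1992), 315--332.

\bibitem{F} M.\ Florig, On Borchers' theorem, {\it J.\ Math.\ Phys.} {\bf 39}
(1998), 3242--3244.

\bibitem{Y} J.\ Yngvason, A note on essential duality, {\it Lett.\ Math.\ Phys.}
{\bf 31} (1994), 127--141.

\bibitem{BDFS} D.\ Buchholz, O.\ Dreyer, M.\ Florig and S.J.\ Summers, Geometric
modular action and spacetime symmetry groups, {\it Rev.\ Math.\ Phys.} {\bf 12}
(2000), 475--560; arXiv:math-ph/9805026.

\bibitem{GY} J.\ Gaier and J.\ Yngvason, Geometric modular action, wedge duality
and Lorentz covariance are equivalent for generalized free fields,
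{\it J.\ Math.\ Phys.} {\bf 41} (2000), 5910--5919; arXiv:math-ph/9910032.

\bibitem{K} B.\ Kuckert, Two uniqueness results on the Unruh effect and on
PCT-symmetry, {\it Commun.\ Math.\ Phys.} {\bf 221} (2001), 77--100;
arXiv:math-ph/0010008.

\bibitem{G} G.\ Glaeser, Racine carr\'ee d'une fonction diff\'erentiable,
{\it Ann.\ Inst.\ Fourier} {\bf 13} (1963), no.\ 2, 203--210.

\bibitem{EO} J.-P.\ Eckmann and K.\ Osterwalder, An application of Tomita's
theory of modular Hilbert algebras: duality for free Bose fields,
{\it J.\ Funct.\ Anal.} {\bf 13} (1973), 1--12.

\bibitem{H} L.\ H\"ormander, {\it The Analysis of Linear Partial Differential
Operators I}, Springer, Berlin, 1983.

\bibitem{BFS} D.\ Buchholz, M.\ Florig and S.J.\ Summers, An algebraic
characterization of vacuum states in Minkowski space.\ II.\ Continuity aspects,
{\it Lett.\ Math.\ Phys.} {\bf 49} (1999), 337--350; arXiv:math-ph/9909003.

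\end{thebibliography}
\end{document}
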